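\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{qu}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\hb}{\widehat\beta}
\newcommand{\wt}{\widetilde}

\title{Undoing Bing doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether a knot $K$ with slice Bing double $B(K)$ must be slice. We prove an asymptotic form of this statement, in both the smooth and the topological category. If $B(K)$ is slice, then arbitrarily many split copies of $K$ bound disjoint null-homologous discs in spin 4--manifolds with $H_1=0$ and uniformly bounded $b_2$. Moreover, a link is asymptotically slice if and only if its iterated Bing doubles are. We also show that a homologically fibered knot whose Bing double is ribbon is smoothly slice in an integral homology ball.
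\end{abstract}

\maketitle

\section*{Introduction}

The Bing double $B(K)$ of a slice knot $K$ is a slice link. Whether the converse holds is a well-known problem, and it is the subject of Cimasoni's paper \cite{Cim}. After work of Harvey and Teichner on signatures, he proved that $K$ is algebraically slice whenever $B(K)$ is boundary slice. The boundary hypothesis was soon removed.

\begin{thmintro}[Cha--Livingston--Ruberman \cite{CLR}, Cha--Kim \cite{CK}]
If the Bing double of $K$, or an iterated Bing double of $K$, is slice, then $K$ is algebraically slice.
\end{thmintro}

Van Cott \cite{VC} gave another proof, and further obstructions are due to Cha \cite{Cha10} and Cochran--Harvey--Leidy \cite{CHL08}. The covering link method of \cite{CLR,CK} also has geometric consequences. For instance, $K\#K^r$ is slice in a rational homology ball, and two parallel copies of $K$ are rationally concordant to a split link (Ruberman--Strle \cite{RS}). These statements are not integral, and they allow $K$ to cancel against its reverse or its cables. The first of them holds for the figure eight knot.

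We do not settle the problem. We answer its asymptotic version, in which one slices many split copies of a link at once and measures the second homology needed to do so.

Call a compact connected spin 4--manifold $V$ a \emph{filling} if $\partial V=S^3$ and $H_1(V;\Z)=0$. The fillings with $b_2=0$ are the integral homology balls. Write $nL$ for the \emph{split} union of $n$ copies of a link $L$. The next two results (Theorems \ref{thm:uniform} and \ref{thm:asymptotic}) hold both smoothly and in the topological locally flat category.

\begin{thmintro}
If $B(K)$ is slice, then there is a constant $k$ such that, for every $n$, the link $nK$ bounds disjoint null-homologous discs in a filling with $b_2\le k$.
\end{thmintro}

Say that $L$ is \emph{asymptotically slice} if $nL$ bounds disjoint discs of self-intersection zero in fillings $V_n$ with $b_2(V_n)/n\to0$.

\begin{thmintro}
Let $L'$ be obtained from a link $L$ by Bing doubling components, any number of times. Then $L'$ is asymptotically slice if and only if $L$ is.
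\end{thmintro}

Split copies of a knot cannot cancel each other in the way that connected summands do. If $K$ has genus $g$ and is not algebraically slice, then slicing $nK$ requires $b_2\ge n/(2g+3)$, even when $K$ has order two in the concordance group. Some algebraically slice knots also require linear growth. So the second theorem strictly strengthens the one quoted above. The first theorem reduces the problem, for sliceness in homology balls, to the following question, in which Bing doubles no longer appear. (See Conway--Nagel \cite{CN} for slicing in stabilized balls, and Chow--Freedman \cite{CF} for related packing problems.)

\begin{qu}
Suppose that $nK$ bounds disjoint null-homologous discs in fillings with $b_2$ bounded independently of $n$. Is $K$ slice in a homology ball?
\end{qu}

When the slice discs are ribbon, a different argument removes the error term for a large class of knots (Theorem \ref{thm:ribbon}).

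\begin{thmintro}
Let $K$ be a knot whose Alexander polynomial has degree $2g(K)$ and leading coefficient $a$. If $B(K)$ is ribbon, then $K$ is smoothly slice in a $\Z[1/a]$--homology ball.
\end{thmintro}

The hypothesis on $K$ holds for all alternating knots. It holds with $a=\pm1$ for fibered knots, and the knots for which it holds with $a=\pm1$ are called homologically fibered.

\medskip

Section \ref{sec:first} contains definitions and elementary properties. In Section \ref{sec:split}, we study long covering links of Bing doubles and prove the first two theorems. Section \ref{sec:obs} gives the two lower bounds mentioned above. Section \ref{sec:ribbon}, which treats ribbon Bing doubles, can be read independently.

\section{The Bing double of a link, first properties}\label{sec:first}

In Sections \ref{sec:first}--\ref{sec:obs}, we work in either category; see \cite{FQ} for normal bundles and general position in the topological one. Homology is integral unless coefficients are given. We write $\N(K)$ for a tubular neighborhood of a knot $K$, $E(K)$ for its exterior, and $M_K$ for its zero surgery.

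Let $L=K\cup J$ be a link with a distinguished component $K$, where $J$ may be empty. Let $P\cup\eta$ be another link, with $\eta$ an unknot. Gluing $E(\eta)$ to $E(K)$ so as to exchange meridians and longitudes produces $S^3$. We say that the image of $P\cup J$ is obtained by \emph{splicing $L$ along $\eta$}. This can be done simultaneously along the components of an unlink, and it does not change the linking numbers of curves in the exterior of that unlink.

Let $A\cup C\cup\eta$ be the Borromean rings. Splicing $L$ along $\eta$ gives the \emph{Bing double}
\[
B(L)=A\cup C\cup J
\]
of $L$ along $K$. Its component $A$ is unknotted, because $A\cup\eta$ is an unlink.

If $V$ is a filling, then $H_3(V)=0$ and $H_2(V)\cong H_2(V,\partial V)$ is free. Hence a properly embedded oriented disc $D$ has a class $[D]\in H_2(V)$. We call $D$ \emph{untwisted} if $[D]\cdot[D]=0$. Equivalently, its normal framing restricts to the Seifert framing of $\partial D$. A link is \emph{slice in $V$} if its components bound disjoint untwisted discs in $V$. This does not depend on the orientation of the link. Set
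\[
\beta(L)=\min\{b_2(V)\mid L\text{ is slice in the filling }V\}.
\]
If $L$ has $\ell$ components, then $\beta(L)\le2\ell$. To see this, attach 0--framed 2--handles to $B^4$ along the mirror image of $L$, take the double, and remove the original $B^4$.

Boundary connected sum shows that $\beta$ is subadditive under split union. So the limit
\[
\hb(L)=\lim_{n\to\infty}\beta(nL)/n
\]
exists, and $L$ is asymptotically slice exactly when $\hb(L)=0$.

\begin{lemma}\label{lemma:easy}
For every link $L$, we have $\hb(B(L))\le\hb(L)$.
\end{lemma}

\begin{proof}
Suppose that $L$ is slice in $V$, and let $D$ be the disc bounded by $K$. As $D$ is untwisted, $A\cup C\subset\N(K)$ is an unlink in the boundary of the ball $D\times D^2$. It bounds disjoint discs in this ball. They are null-homologous in $V$, since $A$ and $C$ are null-homologous in $\N(K)$. Hence $B(L)$ is slice in $V$. Apply this to each copy of $K$ in $nL$.
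\end{proof}

We shall use two standard ways of modifying slice discs.

\begin{lemma}\label{lemma:moves}
Let $L$ be slice in a filling $V$.

{\rm(i)} Let $\partial D_1$ and $\partial D_2$ be two components with linking number zero. Replace $\partial D_1$ by a band sum with a 0--framed parallel of $\partial D_2$. The new link is slice in $V$, with $[D_1]$ replaced by $[D_1]\pm[D_2]$.

{\rm(ii)} Suppose that $L$ is obtained from a link $P$ by splicing a knot $K$ along an unknot, and that $K$ bounds an untwisted disc $\Delta$ in a filling $V'$. Then $P$ is slice in $V\natural(-V')$. If $[\Delta]=0$, the classes of the discs are unchanged.
\end{lemma}

\begin{proof}
For (i), join $D_1$ to a parallel of $D_2$ along the band. The result is untwisted because $[D_1]\cdot[D_2]=0$.

For (ii), remove from $V'$ a small ball centered on $\Delta$. This leaves an annulus from $K$ to an unknot, with a normal framing that restricts to the Seifert framing at both ends. The link $L$ lies in $\N(K)$. Carrying it along the annulus gives disjoint annuli from $L$ to $P$, which preserve Seifert framings. Glue them to the slice discs. Each class changes by a multiple of $[\Delta]$.
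\end{proof}

\section{Sliceness of split unions}\label{sec:split}

Following \cite{CLR,CK}, we pass to cyclic covers branched along $A$. Instead of fixing a prime power degree, we let the degree tend to infinity. The number of copies of $L$ in the covering link then grows linearly, whereas all the corrections that we need have bounded cost.

The exterior $U$ of the component $A$ of $B(L)$ is a solid torus. Let $\wt U\cong\R\times D^2$ be its universal cover, with deck transformation $t$. Let $C_i=t^iC_0$ and $J_i=t^iJ_0$ be the lifts of $C$ and $J$. Any orientation preserving embedding of the interior of $\wt U$ in $S^3$ turns
\[
\Lambda_m=\bigcup_{i=1}^m\,(C_i\cup J_i)
\]
into a link in $S^3$, whose type does not depend on the embedding. By a \emph{chain}, we mean a linear connected sum of Hopf links.

\begin{lemma}\label{lemma:chain}
For a suitable choice of $C_0$ and $J_0$, the link $\Lambda_m$ is obtained from the chain
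\[
\eta_1,\ C_1,\ \eta_2,\ C_2,\ \dots,\ \eta_m,\ C_m,\ \eta_{m+1}
\]
by splicing $L$ along each of $\eta_1,\dots,\eta_m$, and $K$ along $\eta_{m+1}$. The Seifert framings of the components of $C\cup J$ lift to the Seifert framings of $\Lambda_m$.
\end{lemma}

\begin{proof}
In the Borromean rings, $C\cup\eta$ is the Bing double of the core of the exterior of $A$. So it lifts to an infinite chain $\dots,\eta_i,C_i,\eta_{i+1},\dots$. The $\eta_i$ bound a locally finite family of disjoint discs, and the disc of $\eta_i$ meets only $C_{i-1}$ and $C_i$.

The cover $\wt U$ is obtained by splicing $L$ along every $\eta_i$, with $J_i$ in the copy of $E(K)$ attached at $\eta_i$. Now delete all the lifts that are not in $\Lambda_m$. For $i\notin\{1,\dots,m+1\}$, the splice along $\eta_i$ takes place in a ball missing $\Lambda_m$ and replaces it by another ball, so it can be omitted. This proves the first assertion.

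This description shows that distinct lifts of a component have linking number zero. For a component $\gamma$ with 0--framed parallel $\gamma'$, and corresponding parallel lifts $\wt\gamma,\wt\gamma'$, we get
$0=lk(\gamma,\gamma')=\sum_i lk(\wt\gamma,t^i\wt\gamma')=lk(\wt\gamma,\wt\gamma')$.
\end{proof}

The link $\Lambda_2$ is the one studied in \cite{CLR,RS}. For large $m$, the point is that a \emph{single} disc for $K$ suffices to untie the whole chain.

\begin{lemma}\label{lemma:peel}
Suppose that $s\Lambda_m$ is slice in a filling $V$, and that $K$ bounds an untwisted disc $\Delta$ in a filling $V'$. Then $(sm)L$ is slice in the boundary connected sum of $V$ and $s$ copies of $-V'$.

Suppose moreover that $s=1$, $L=K$ and $[\Delta]=0$, and let $\delta_i$ be the class of the disc of $C_i$. Then the discs for $mK$ have classes $\epsilon_1,\dots,\epsilon_m$ with
\[
\epsilon_m=\delta_m,\qquad\epsilon_i=\delta_i\pm\epsilon_{i+1}\quad(i<m).
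\]
\end{lemma}

\begin{proof}
We treat each of the $s$ copies separately. By Lemma \ref{lemma:moves}(ii), adding $-V'$ removes the splice along $\eta_{m+1}$. In the remaining chain, $C_m$ is a meridian of $\eta_m$. A band sum of $C_{m-1}$ with a parallel of this meridian undoes the clasp between $C_{m-1}$ and $\eta_m$. It leaves the split union of the Hopf link $\eta_m\cup C_m$ and the chain $\eta_1,\dots,\eta_{m-1},C_{m-1}$.

The band lies in the exterior of the $\eta_i$. So the move can be performed in the spliced sphere, where Lemma \ref{lemma:moves}(i) applies to it. Repeating, we reach the split union of $m$ Hopf links $\eta_i\cup C_i$. Splicing $L$ along one component of a Hopf link gives $L$, so the final link is $mL$. The formula for the classes records these band sums.
\end{proof}

The homology of the covers will be controlled by the following elementary facts.

\begin{lemma}\label{lemma:alg}
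Let $\mathcal M$ be a finitely generated $\Z[t^{\pm1}]$--module with $(t-1)\mathcal M=\mathcal M$. Then $\mathcal M$ is annihilated by a polynomial $f=\sum_{k=0}^df_kt^k\in\Z[t]$ with $f(1)=1$. Any such $f$ has the following properties.

{\rm(i)} For every $n\ge1$, the abelian group $\Z[t]/(f,t^n-1)$ is generated by $1,t,\dots,t^{d-1}$.

{\rm(ii)} Let $x_1,\dots,x_m$ be elements of an abelian group with $\sum_kf_kx_{i+k}=0$ for $1\le i\le m-d$. Then they all lie in the subgroup generated by the first $d$ and the last $d$ of them.
\end{lemma}

\begin{proof}
The existence of $f$ is Nakayama's lemma. In (i) and (ii), we must show that a finitely generated abelian group vanishes, so it suffices to work modulo each prime $p$. As $f(1)=1$, the reduction of $f$ is non-zero, of some degree $e\le d$. This gives (i). In (ii), the $i$th relation expresses $x_{i+e}$ in terms of earlier elements. These indices $i+e$ include $d+1,\dots,m-d$, and the claim follows by induction.
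\end{proof}

Let $V$ be a filling, and let $D\subset V$ be a null-homologous disc with unknotted boundary. The exterior $X$ of $D$ has $H_1(X)=\Z$, generated by a meridian. Let $\wt X$ be its infinite cyclic cover, and fix a continuous map $h\colon\wt X\to\R$ with $h(tx)=h(x)+1$.

\begin{prop}\label{prop:cover}
There is a constant $c$ with the following property. For every odd $n$, the $n$--fold cyclic cover of $V$ branched along $D$ can be turned into a filling $V_n$ by surgery on at most $c$ circles, all lying in the image of $h^{-1}(-c,c)$. Moreover,
\[
b_2(V_n)\le n\,b_2(V)+2c.
\]
\end{prop}

\begin{proof}
Let $Y_n$ be the branched cover. Its boundary is $S^3$, since $\partial D$ is unknotted. It is spin, because an odd cover of the bounding spin structure on a meridian is again bounding.

Put $\mathcal M=H_1(\wt X)$, so that $H_1(Y_n)=\mathcal M/(t^n-1)\mathcal M$. As $H_1(X)=\Z$, the exact sequence of the infinite cyclic cover gives $(t-1)\mathcal M=\mathcal M$. Let $y_1,\dots,y_q$ generate this module. By Lemma \ref{lemma:alg}(i), the elements $t^iy_j$ with $0\le i<d$ generate $H_1(Y_n)$ for every $n$. Represent them by fixed loops in $\wt X$, and choose $c\ge qd$ so that these loops lie in $h^{-1}(-c,c)$.

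Perturb the images of the loops to disjoint circles in the interior of $Y_n$, and do surgery on them with framings compatible with the spin structure. The result $V_n$ is a filling. Finally,
\[
\chi(Y_n)=n(\chi(V)-1)+1=n\,b_2(V)+1,
\]
and each surgery adds $2$ to the Euler characteristic.
\end{proof}

Given disjoint discs in $X$, we may choose the circles to miss all their lifts. The lifts are then disjoint discs in $V_n$. Note also that $h^{-1}(c,n-c)$ embeds in $V_n$.

\begin{thm}\label{thm:asymptotic}
If $\hb(B(L))<1$, then
\[
\hb(B(L))\le\hb(L)\le\frac{\hb(B(L))}{1-\hb(B(L))}.
\]
In particular, a link is asymptotically slice if and only if any one of its iterated Bing doubles is.
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{lemma:easy}. For the second, take $r$ so large that $b=\beta(rB(L))$ is less than $r$. Let $rB(L)$ be slice in a filling $V$ with $b_2(V)=b$. Let $A^1,\dots,A^r$ be the copies of $A$, and $D^1,\dots,D^r$ their discs.

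We first construct a null-homologous branch disc. The rational solutions of $\sum_ja_j[D^j]=0$ form a space of dimension at least $r-b$. Hence there is an integral solution with $s\ge r-b$ non-zero entries. Discard the copies of $B(L)$ with $a_j=0$.

View $S^3$ as the connected sum of $s$ spheres, each containing one copy of $B(L)$, formed along small balls inside the neighborhoods $\N(A^j)$. The exteriors $U^j$ of these neighborhoods are then disjoint solid tori in $S^3$, each of them a copy of $U$. In $\N(A^j)$, take $|a_j|$ parallels of $A^j$, oriented according to the sign of $a_j$. Join them by $|a_j|-1$ bands to form the $(|a_j|,1)$--cable of $A^j$, which is an unknot. Let $A^*$ be the connected sum of these $s$ unknots, formed outside the $U^j$. Then $A^*$ is an unknot, and it links the core of $U^j$ exactly $|a_j|$ times. It bounds a disc $D$, made of parallels of the $D^j$ and bands, with $[D]=\sum_ja_j[D^j]=0$. This disc misses the discs of all the copies of $C\cup J$.

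Apply Proposition \ref{prop:cover} to $D$, with $n$ a large prime not dividing any $a_j$. The preimage of $U^j$ in $\partial V_n$ is a copy of $\wt U/t^n$. There is a constant $c_0$ such that, for $m=n-c_0$, a ball of $\wt U$ containing $\Lambda_m$ embeds in $\wt U/t^n$. So we find $s$ disjoint balls in $\partial V_n$, each containing a copy of $\Lambda_m$. The resulting link $s\Lambda_m$ bounds lifts of the slice discs, and these are untwisted by Lemma \ref{lemma:chain}.

Since $\beta(K)\le2$, Lemma \ref{lemma:peel} gives
\[
\beta\big(s(n-c_0)L\big)\le nb+2c+2s.
\]
Here $c$ may depend on $r$, but not on $n$. Letting $n\to\infty$, we obtain $\hb(L)\le b/s\le b/(r-b)$. Now let $r\to\infty$. The last assertion follows by doubling one component at a time.
\end{proof}

If $B(K)$ is actually slice, the bound is uniform and the discs can be made null-homologous. The second point needs an argument, because a lift of a null-homologous disc need not be null-homologous.

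\begin{thm}\label{thm:uniform}
Let $K$ be a knot such that $B(K)$ is slice in $B^4$, or in any integral homology ball. There is a constant $k$ such that, for every $N$, the link $NK$ bounds disjoint null-homologous discs in a filling with $b_2\le k$.
\end{thm}

\begin{proof}
The knot $K$ is algebraically slice, by Theorem \ref{thm:asymptotic} and Proposition \ref{prop:alg} below. (For $B^4$, this is \cite{CLR}.) So its Arf invariant vanishes. It therefore bounds a smooth null-homologous disc $\Delta$ in some $V'=B^4\#q(S^2\times S^2)$: it can be unknotted by band passes, and each band pass is realized in one copy of $S^2\times S^2$ (see \cite[Section 2]{CN}).

Apply Proposition \ref{prop:cover} to the slice disc of $A$. The fillings $V_n$ satisfy $b_2(V_n)\le2c$. Lift the slice disc of $C$ to a disc bounded by $C_0$, and let
\[
\delta\in H_2(\wt X,\wt U)\cong H_2(\wt X)
\]
be its class. As $H_2(X)=0$, multiplication by $t-1$ is onto on $H_2(\wt X)$. So $f\delta=0$ for a polynomial $f=\sum_{k=0}^df_kt^k$ as in Lemma \ref{lemma:alg}. This relation is witnessed by a compact 3--chain.

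Put $m=N+2d+1$, and take $n$ odd and large. After a deck translation, the lifted discs of $C_1,\dots,C_m$ and the corresponding translates of the 3--chain all lie in $h^{-1}(c,n-c)\subset V_n$. Hence $\Lambda_m$ is slice in $V_n$, with classes $\delta_i$ satisfying
\[
\sum_kf_k\delta_{i+k}=0\qquad(1\le i\le m-d).
\]
By Lemma \ref{lemma:peel}, the link $mK$ is slice in $V_n\natural(-V')$, with classes $\epsilon_i$ generating the same subgroup as the $\delta_i$. Set
\[
I=\{1,\dots,d+1\}\cup\{m-d+1,\dots,m\}.
\]
The first $d$ and the last $d$ of the $\delta_i$ are combinations of the $\epsilon_i$ with $i\in I$. By Lemma \ref{lemma:alg}(ii), \emph{every} $\epsilon_j$ is an integral combination of these.

We now sacrifice the $2d+1$ copies of $K$ indexed by $I$. Each lies in a 3--ball missing the other copies. Attach $(-V',\Delta)$ along this ball, so that $\Delta$ closes up the disc of that copy to a sphere $S_i$. The result is a filling, and its boundary contains the remaining link $NK$. The spheres $S_i$ are disjoint from each other and from the remaining discs. They satisfy $[S_i]=\epsilon_i$, so their normal bundles are trivial.

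Tubing each remaining disc to suitably many oriented parallels of the $S_i$ makes it null-homologous, and keeps the discs disjoint. The second Betti number of the filling is at most
\[
k=2c+(2d+2)\,b_2(V'),
\]
which does not depend on $N$.
\end{proof}

\begin{rem}
In general we do not control the fundamental groups of these fillings. If $\pi_1(\wt X)$ is finitely generated, for example if the disc of $A$ is fibered, we can use its generators as the loops in Proposition \ref{prop:cover}. All the fillings are then simply connected.
\end{rem}

\section{Obstructions to asymptotic sliceness}\label{sec:obs}

We now check that asymptotic sliceness is a strong condition. Throughout this section, $nK$ is slice in a filling $V$ with $b_2(V)=b<n$. Let $Z$ be the exterior of the discs, so that $\partial Z$ is the connected sum of $n$ copies of $M_K$. The exact sequence
\[
0\to H_2(Z)\to H_2(V)\to\Z^n\to H_1(Z)\to0
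\]
shows that $b_2(Z)\le b$. It also shows that $H=H_1(Z)/\text{torsion}$ has rank at least $n-b$ and is generated by the meridians $t_1,\dots,t_n$. Choose $I\subset\{1,\dots,n\}$ so that $(t_i)_{i\in I}$ is a basis of $H/2H$. Then $|I|\ge n-b$, and these elements form a basis of a subgroup of odd index in $H$.

\medskip
\noindent{\bf Algebraic concordance.}
We use Witt groups of Hermitian forms over fields of characteristic zero with non-trivial involution. The \emph{size} of a Witt class is the least dimension of a representative, that is, the dimension of its anisotropic representative. It cannot increase under field extension. It is unchanged under extensions of odd degree, by Springer's theorem applied to the quadratic form $x\mapsto\langle x,x\rangle$ over the fixed field; see \cite{Sch}.

Let $S$ be a Seifert matrix for $K$ of size $2g$, and let $w_K(t)\in W(\Q(t))$ be the class of $(1-t)S+(1-t^{-1})S^T$. We recall two classical facts.

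(a) The manifold $M_K$ bounds an oriented 4--manifold $Z_0$ with $H_1(M_K)\cong H_1(Z_0)$, signature zero and $b_2=2g$, whose intersection form with $\Q(t)$ coefficients has Witt class $w_K(t)$. See \cite{Lit} or \cite[Section 5]{COT2}.

(b) Let $\phi(t)=\phi(t^{-1})$ be irreducible in $\Q[t^{\pm1}]$. The completion of $\Q(t)$ at $\phi$ is $\Bbbk((u))$, where $\Bbbk=\Q[t^{\pm1}]/(\phi)$ and $u=\phi(t)$. Over this field, $w_K=w_0+\langle u\rangle w_1$ with $w_0,w_1\in W(\Bbbk)$. The residues $w_1$ are the primary components of the Witt class of the rational Blanchfield pairing. They all vanish if and only if $K$ is algebraically slice \cite{Lev,Kea,Lit}.

\begin{prop}\label{prop:alg}
If $K$ has genus $g$ and is not algebraically slice, then $\beta(nK)\ge n/(2g+3)$ for every $n$.
\end{prop}

\begin{proof}
Let $E$ be the field of fractions of $\Q[H]$, with the involution inverting the elements of $H$. Glue $-Z$ to the boundary connected sum of $n$ copies of $Z_0$. This gives a closed manifold $Y$ with a map to the torus $K(H,1)$, and $|\sigma(Y)|\le b$.

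The Witt class of the intersection form with $E$ coefficients is an oriented bordism invariant over this torus. The bordism group is generated by simply connected manifolds and by coordinate 4--tori. The latter are $E$--acyclic and have signature zero. Hence the class of $Y$ is $\sigma(Y)\langle1\rangle$.

Betti numbers with $E$ coefficients are at most the rational ones. By additivity of the Witt class under gluing,
\[
w=\sum_{i\in I}w_K(t_i)
\]
therefore has size at most $b_2(Z)+2g(n-|I|)+|\sigma(Y)|\le(2g+2)b$ over $E$. The same bound holds over $\Q(t_i\mid i\in I)$, since $E$ has odd degree over this field.

For a lower bound, write $I=\{1,\dots,m\}$, and choose $\phi$ as in (b) with $w_1\neq0$. Completing each variable at $\phi$ embeds $\Q(t_1,\dots,t_m)$ in $\Bbbk((u_1))\cdots((u_m))$, with $u_i=\phi(t_i)$. Let $q_0$ and $q_1$ be anisotropic representatives of $mw_0$ and $w_1$. Over this field, $w$ is represented by
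\[
q_0\perp u_1q_1\perp\dots\perp u_mq_1.
\]
If $q$ and $q'$ are anisotropic over a field, then $q\perp uq'$ is anisotropic over the Laurent series in $u$, as one sees from leading coefficients. By induction, the displayed form is anisotropic. So $w$ has size at least $m$, and $n-b\le(2g+2)b$.
\end{proof}

\medskip
\noindent{\bf Metabelian signatures.}
Let $\rho(M,\varphi)$ be the Cheeger--Gromov invariant of a closed oriented 3--manifold $M$ and a homomorphism $\varphi\colon\pi_1(M)\to\Gamma$, where $\Gamma$ is poly-(torsion-free abelian). It is additive under connected sum, and it has the following properties.

(a) For fixed $M$, it is bounded independently of $\Gamma$ and $\varphi$ \cite{CG}.

(b) If $M=\partial Z$ and $\varphi$ extends over $Z$, then $|\rho(M,\varphi)|\le2b_2(Z)$ \cite{Cha08}.

(c) Let $K$ be obtained from a knot $R$ by splicing a knot $T$ along each component of an unlink $\{\eta_j\}$. Suppose that $\varphi$ kills the longitudes of the copies of $T$, so that it induces a homomorphism $\varphi'$ on $\pi_1(M_R)$. Then
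\[
\rho(M_K,\varphi)=\rho(M_R,\varphi')+e\,\rho_0(T).
\]
Here $e$ is the number of $\eta_j$ that are not killed by $\varphi$, and $\rho_0(T)$ is the average of the Levine--Tristram signature of $T$ \cite[Lemma 2.3]{CHL09}.

We apply these to a familiar family of examples.

\begin{prop}\label{prop:meta}
There are algebraically slice knots that are not asymptotically slice.
\end{prop}

\begin{proof}
Let $R$ be the ribbon knot $9_{46}$. Let $\eta_1,\eta_2$ be meridians of the two bands of its genus one Seifert surface; they generate the rational Alexander module. Let $c_R$ bound $|\rho(M_R,\cdot)|$, and choose $T$ with $\rho_0(T)>c_R$. Splice $T$ along $\eta_1$ and $\eta_2$. The resulting knot $K$ has the Seifert form of $R$, so it is algebraically slice.

Choose an epimorphism $\psi\colon\pi_1(Z)\to\Z$ taking the same value $\nu>0$ on all $t_i$ with $i\in I$. In the next two paragraphs, homology has coefficients in $\Q[t^{\pm1}]$, twisted by $\psi$. For $i\in I$, the $i$th summand $M_K$ of $\partial Z$ contributes a module $\mathcal A_i$ to the torsion of $H_1(\partial Z)$. It has dimension $2\nu$ over $\Q$ and is annihilated by $\Delta_K(t^\nu)$. The $\mathcal A_i$ are mutually orthogonal and non-singular for the Blanchfield pairing.

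Let $I'$ be the set of $i\in I$ for which $\mathcal A_i$ maps to zero in $H_1(Z)$. We claim that $|I'|\le2b$. Put $\mathcal A=\bigoplus_{i\in I'}\mathcal A_i$, and let $G\subset H_2(Z,\partial Z)$ be its preimage under the boundary map. Then $G$ maps onto $\mathcal A$, and it has rank at most $b$ by duality.

The Blanchfield pairing vanishes on boundaries of torsion classes, as in the proof of \cite[Theorem 4.4]{COT1}. So the image of the torsion of $G$ has at most half the dimension of $\mathcal A$. The quotient of $\mathcal A$ by this image is generated by $b$ elements and annihilated by $\Delta_K(t^\nu)$. Hence $\nu|I'|\le2\nu b$, which proves the claim.

Let $\Gamma$ be the quotient of $\pi_1(Z)$ by the kernel of $\ker\psi\to H_1(\ker\psi;\Q)$. This group is poly-(torsion-free abelian). Each copy of $\pi_1(E(T))$ lies in $\ker\psi$, so it has abelian image in $\Gamma$, and (c) applies. For each of the at least $n-3b$ indices in $I\setminus I'$, one of $\eta_1,\eta_2$ survives in $\Gamma$. Properties (a)--(c) give
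\[
(n-3b)\rho_0(T)-nc_R\le2b.
\]
Therefore $\hb(K)\ge(\rho_0(T)-c_R)/(3\rho_0(T)+2)>0$.
\end{proof}

\section{Ribbon Bing doubles}\label{sec:ribbon}

In this section everything is smooth.

\begin{thm}\label{thm:ribbon}
Let $K$ be a knot of genus $g$ whose Alexander polynomial has degree $2g$ and leading coefficient $a$. If $B(K)$ is ribbon, then $K$ bounds a smooth disc in a $\Z[1/a]$--homology ball with boundary $S^3$.
\end{thm}

The proof uses a cover of the disc exterior whose boundary contains both $E(K)$ and a copy of the infinite cyclic cover of $E(K)$. In the latter we find a Seifert surface, half of whose homology survives in the 4--manifold. This surface can be compressed to a disc by 2--handles without creating second homology.

Let $W$ be the exterior of ribbon discs for $B(K)$. It has a handle decomposition with handles of index at most $2$, and it has the homology of $S^1\vee S^1$. Moreover, $\pi_1(\partial W)\to\pi_1(W)$ is onto. Since zero surgery on the Borromean rings is the 3--torus,
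\[
\partial W=(\Sigma\times S^1)\cup E(K),
\]
where $\Sigma$ is a once-punctured torus. Here $\partial\Sigma\times\{*\}$ is the meridian $\mu$ of $K$, and $\{*\}\times S^1$ is its longitude $\lambda$.

Let $F=\pi_1(\Sigma)$, a free group of rank two, and let $z\in F$ be the class of $\partial\Sigma$. The projection to $\Sigma$ and the abelianization $\pi_1(E(K))\to\langle z\rangle$ define a retraction $\pi_1(\partial W)\to F$. It factors through $\pi_1(W)$. Indeed, $F\to\pi_1(\partial W)$ is onto on lower central quotients, and $F\to\pi_1(W)$ is an isomorphism on them by Stallings' theorem \cite{Sta}. So the kernel of $\pi_1(\partial W)\to\pi_1(W)$ lies in every term of the lower central series. It therefore dies in the residually nilpotent group $F$.

Let $\wt W$ be the resulting regular $F$--cover of $W$, and put $W_z=\wt W/\langle z\rangle$.

\begin{lemma}\label{lemma:H2}
For every prime $p$, we have $H_2(\wt W;\F_p)=H_2(W_z;\F_p)=0$.
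\end{lemma}

\begin{proof}
Replace $W$ by a 2--dimensional spine. Let $Q$ be a finite $p$--group quotient of $F$. Every finite $\F_p[Q]$--module has a filtration with trivial quotients. As $H_2(W;\F_p)=0$, it follows that $H_2(\,\cdot\,;\F_p)$ vanishes for the cover of $W$ corresponding to any subgroup of $Q$.

The group $F$ is residually a finite $p$--group, and $\langle z\rangle$ is the centralizer of $z$. So any element outside $\langle z\rangle$ stays outside the image of $\langle z\rangle$ in some $Q$. Hence every finite subcomplex of $\wt W$ or $W_z$ embeds in one of these finite covers, and it supports no non-zero 2--cycle.
\end{proof}

The boundary of $\wt W$ consists of $\wt\Sigma\times S^1$, with a copy of the infinite cyclic cover of $E(K)$ attached along each boundary line of $\wt\Sigma$. The copy stabilized by $z$ projects to a copy of $E(K)$ in $\partial W_z$. Fix any \emph{other} copy $\wt E$. Its stabilizer is generated by a conjugate $z'$ of $z$ with $\langle z\rangle\cap\langle z'\rangle=1$, so $\wt E$ embeds in $\partial W_z$.

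Let $G\subset\wt E$ be a lift of a genus $g$ Seifert surface of $K$. Fix a prime $p\nmid a$. In the next two lemmas, all coefficients are $\F_p$. The Seifert matrix has determinant $\pm a$, so $H_1(G)\to H_1(\wt E)$ is an isomorphism. We use it to identify these two spaces. Let
\[
P=\ker\big(H_1(G)\to H_1(\wt W)\big).
\]
This is a finite $z'$--invariant subspace.

\begin{lemma}\label{lemma:dies}
We have $\dim P\ge g$.
\end{lemma}

\begin{proof}
Write $\mathcal H=H_1(\wt W)$. We first show that $\mathcal H$ has no non-zero finite-dimensional $F$--submodule $\mathcal S$. As $F$ is free, $H_1(F;\mathcal H)$ is a quotient of $H_2(W)=0$, and $H_1(F;\mathcal S)$ injects into it. But $\chi(F)=-1$ gives $\dim H_1(F;\mathcal S)\ge\dim\mathcal S$. So $\mathcal S=0$. In particular, the stabilizer of any non-zero element of $\mathcal H$ has infinite index in $F$.

Let $\mathcal I\subset\mathcal H$ be the image of $H_1(G)$. It is finite. Hence the elements $\gamma\in F$ with $\mathcal I\cap\gamma\mathcal I\neq0$ form a finite union of cosets of such stabilizers. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu}. So $\mathcal I\cap\gamma\mathcal I=0$ for some $\gamma$.

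Join $\partial G$ to $\partial(\gamma G)$ by a vertical annulus in $\wt\Sigma\times S^1$, to form a closed surface. Any two functionals on $\mathcal I$ extend to classes in $H^1(\wt W)$ that vanish on $\gamma\mathcal I$. Their cup product is zero, since $H^2(\wt W)=0$ by Lemma \ref{lemma:H2}. Evaluating it on the closed surface shows that $\mathcal I^*\subset H^1(G)$ is isotropic for the intersection form. Thus $\dim\mathcal I\le g$.
\end{proof}

\begin{lemma}\label{lemma:lives}
The kernel of $H_1(G)\to H_1(W_z)$ has dimension at most $g$.
\end{lemma}

\begin{proof}
Let $x$ be a cycle on $G$ that bounds a 2--chain $S$ in $W_z$, and let $y\in P$. By Lemma \ref{lemma:dies}, it suffices to prove that $x\cdot y=0$ on $G$.

For each element of the finite set $P$, choose a representative on $G$ and a 2--chain in $\wt W$ bounded by it. As $P$ is $z'$--invariant, $y$ is represented by cycles $y_\pm$ on $(z')^{\pm i}G$ that bound $(z')^{\pm i}$--translates $S_\pm$ of chosen chains. The cosets $\langle z\rangle(z')^i$ are all distinct. So for large $i$, the images of $S_\pm$ in $W_z$ miss the compact chain $S$.

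Choose a 2--chain $S'$ in $\wt E$, transverse to $G$, with $\partial S'=y_+-y_-$. The surface $G$ separates $y_+$ from $y_-$. Hence $S'\cap G$ represents $\pm y$ in $H_1(\wt E)$, and therefore in $H_1(G)$. Push the 2--cycle $S_+-S_--S'$ into the interior of $W_z$. Its intersection number with the relative cycle $S$ is then $\pm x\cdot y$. This number is zero, because $H_2(W_z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
In $\partial W_z$, join $\partial G$ to the longitude $\lambda\subset\partial E(K)$ by an embedded vertical annulus. This extends $G$ to a surface $G'$ with boundary $\lambda$, lying outside the interior of $E(K)$.

Lift the handle decomposition of $W$ to $W_z$. Let $X$ be a connected finite subhandlebody containing a neighborhood of $E(K)\cup G'$, so that $E(K)\cup G'\subset\partial X$. There are no 3--handles, so Lemma \ref{lemma:H2} gives $H_2(X;\F_p)=0$ for every $p$. Thus $H_2(X)=H_3(X)=0$, and $H_1(X)$ is free.

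Let $P_0$ be the kernel of $H_1(G)\to H_1(X)$, with integer coefficients. It is a direct summand, and we claim that it is Lagrangian. Close up $G'$ by a Seifert surface in $E(K)$. The first homology of this second surface dies in $E(K)$, and $H^2(X;\Q)=0$. So the cup product argument of Lemma \ref{lemma:dies} shows that the image of $H^1(X;\Q)$ in $H^1(G;\Q)$ is isotropic. That is, $P_0$ contains its orthogonal complement. By Lemma \ref{lemma:lives}, its rank is at most $g$, which proves the claim. The same lemma now shows that, for every $p\nmid a$, the reduction of $P_0$ is the whole kernel of $H_1(G;\F_p)\to H_1(X;\F_p)$.

Choose disjoint simple closed curves $\alpha_1,\dots,\alpha_g$ on $G$ whose classes form a basis of a Lagrangian complement to $P_0$. The homomorphism $H_1(X)\to\langle z\rangle$ kills them and sends $\mu$ to a generator. Hence $\mu,\alpha_1,\dots,\alpha_g$ are independent in $H_1(X;\F_p)$ for every $p\nmid a$. They are therefore part of a basis of $H_1(X;\mathcal R)$, where $\mathcal R=\Z[1/a]$.

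Attach 2--handles to $X$ along the $\alpha_i$, with the framings given by $G$, and call the result $X_1$. With coefficients in $\mathcal R$, it has $H_2=H_3=0$ and $H_1$ free. By duality, $H_1(\partial X_1;\mathcal R)\to H_1(X_1;\mathcal R)$ is an isomorphism. In $\partial X_1$, the surface $G'$ compresses to a disc bounded by $\lambda$ outside $E(K)$. So
\[
\partial X_1=M_K\#Y_1
\]
for some closed 3--manifold $Y_1$, and $H_1(Y_1;\mathcal R)$ is free.

Next, attach 2--handles along curves in $Y_1$ that form a basis of $H_1(Y_1;\mathcal R)$. Attach one more along $\mu$, so as to undo the zero surgery. We obtain an $\mathcal R$--homology ball $X_2$ with boundary $S^3\#Y_2$, where $Y_2$ is an $\mathcal R$--homology sphere. The cocore of the last handle is a smooth disc. Its boundary is a copy of $K$ lying in a 3--ball $B^3\subset\partial X_2$.

Finally, glue $X_2$ to $-X_2$ along $\partial X_2\setminus\operatorname{int}B^3$, which is $\mathcal R$--acyclic. The result is an $\mathcal R$--homology ball with boundary $S^3$, in which $K$ is smoothly slice.
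\end{proof}

In particular, the slice--ribbon conjecture for two-component links would imply that a homologically fibered knot with smoothly slice Bing double is smoothly slice in an integral homology ball.

\end{document}
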